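\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\DF}{\Delta xF_3}

\begin{document}

\title{\bf Exact constraints on small-$x$ neutrino structure functions and their nuclear ratios in the QCD color dipole picture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive properties of the charged current structure functions that hold for every increasing dipole cross section in the leading order dipole picture, with exact quark masses and all twists. The difference $\DF=xF_3^{\nu}-xF_3^{\bar\nu}$ is positive and vanishes on a black disc. For $Q^2\ge\frac65(m_c^2-m_s^2)$ it obeys an optimal bound, which implies $\DF/F_2<\frac23\,Q^2/(Q^2+m_c^2)$. In any nucleus it is shadowed more strongly than the charm part of $F_2$ and, for $Q^2\ge4(m_c^2-m_s^2)$, more strongly than $F_2$ itself. Geometric scaling leads to an exact sum rule in $\ln x$. This sum rule forces the nuclear ratio of $\DF$ below the lowest value that the ratio of $F_2$ can take.
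\end{abstract}

\section{Introduction}

Neutrino scattering distinguishes the two transverse helicities of the exchanged boson, and so measures a property of the quark sea that photons do not see. Neglecting the target mass and the $W$ propagator, the charged current cross section is
\[
\frac{d\sigma^{\nu,\bar\nu}}{dx\,dy}=\frac{G_F^2m_NE_\nu}{\pi}\Big[(1-y)F_2+y^2xF_1\pm y\Big(1-\frac y2\Big)xF_3\Big],
\]
where $x$ is the Bjorken variable and $y$ the inelasticity. For an isoscalar target the valence term cancels in $\DF=xF_3^{\nu}-xF_3^{\bar\nu}$, which equals $4x(s-c)$ in the parton model. The CCFR measurement of this quantity on iron \cite{CCFR} was found to lie above the collinear predictions at low $Q^2$ \cite{Kretzer}. Collinear calculations with a massive charm quark have now reached NNLO \cite{Caola}, but they take nuclear effects as an input.

At small $x$ these effects can be computed in the color dipole picture \cite{Dipole}, which was applied to charged currents in Ref.~\cite{Barone}. Fiore and Zoller obtained the helicity densities of the $W$ boson \cite{FZ1}. They showed, by double scattering estimates and in a numerical model, that left-handed bosons are shadowed more than right-handed ones \cite{FZ2}. Gay Ducati, Machado and Machado \cite{GMM} found geometric scaling in the neutrino $F_2$ data. They also computed $\DF$ and the iron ratios $R_2=F_2^A/(AF_2^N)$ and $R_3=\DF^A/(A\,\DF^N)$ with saturation models. In their curves $R_3$ differs from $R_2$, varies little with $Q^2$ and falls as $x$ decreases. All these results depend on a chosen dipole cross section. Model-independent bounds were introduced for photon exchange by Ewerz and Nachtmann \cite{EN}, using the positivity of the dipole densities. The density of $\DF$ changes sign, and to our knowledge no comparable analysis of it exists.

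Here we remove the model dependence. Let $m$ be the charm mass and $\mu<m$ the common light quark mass, and put $\delta=m^2-\mu^2$ and $\Sigma=m^2+\mu^2$. For every increasing dipole cross section we prove the following.
\begin{itemize}
\item[(i)] $\DF$ is positive, increases with $Q^2$, and vanishes in the black disc limit.
\item[(ii)] For $Q^2\ge6\delta/5$,
\begin{equation}
\frac{\DF}{F_2}<B(Q^2)=\frac{2Q^4}{3Q^2(Q^2+\Sigma)+4\mu^2\delta}\le\frac23\,\frac{Q^2}{Q^2+m^2},
\label{bound}
\end{equation}
and $B$ cannot be lowered. Positivity of the helicity cross sections alone gives $\DF/F_2\le2$.
\item[(iii)] Let $R_-$, $R_+$ and $R_2^{cs}$ be the nuclear ratios of the left-handed, right-handed and total $c\bar s$ contributions to $F_2$. For any nuclear profile and to all orders in multiple scattering,
\begin{equation}
R_3<R_-<R_+,\quad R_3<R_2^{cs}\quad(\text{all }Q^2),\qquad R_3<R_2\quad(Q^2\ge4\delta).
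\label{order}
\end{equation}
Moreover, $R_3$ increases with $Q^2$ towards a limit smaller than one.
\item[(iv)] If the dipole cross section is bounded and has geometric scaling, the integral of $\DF$ over $\ln x$ is given in closed form and does not depend on the shape of the scaling function. The ratio $R_3$ falls monotonically as $x$ decreases, and passes below the absolute lower limit of $R_2$.
\end{itemize}
Section 2 writes the helicity components of $F_2$ in terms of elementary kernels and shows how to compare them. Section 3 treats $\DF$ and proves (i)--(iv). The last section discusses the range of validity.

\section{The structure function $F_2^{\nu N}$ and its helicity components}

Consider $W^+\to c\bar s$, and let $v$ be the momentum fraction of the antiquark. Define
\[
h(v)=Q^2v(1-v),\qquad t(v)=\mu^2+\delta v+h(v),\qquad a(v)=t(v)+h(v).
\]
Thus $t$ is the usual $\varepsilon^2$. The structure function for boson helicity $X=-,+,0$ is
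\begin{equation}
F_X=\frac{Q^2}{4\pi^2}\int_0^1dv\int d^2r\,\rho_X(v,r)\,\sigma(x,r).
\label{dip}
\end{equation}
The densities are Eqs.~(14)--(16) of Ref.~\cite{FZ1}, which in our normalization read
\begin{align*}
\rho_-&=\frac{N_c}{\pi^2}(1-v)^2\big[\mu^2K_0^2+tK_1^2\big],\qquad
\rho_+=\frac{N_c}{\pi^2}v^2\big[m^2K_0^2+tK_1^2\big],\\
\rho_0&=\frac{N_c}{\pi^2Q^2}\big[(a^2+m^2\mu^2)K_0^2+\Sigma\,tK_1^2\big].
\end{align*}
The Bessel functions have argument $r\sqrt t$. One has
\[
F_2^{cs}=F_-+F_++F_0,\qquad F_2=F_2^{cs}+F_2^{ud},\qquad \DF=2(F_--F_+),
\]
where $F_2^{ud}$ is $F_2^{cs}$ with $m$ replaced by $\mu$. As in Ref.~\cite{GMM}, the three light quarks have the same mass, so the Cabibbo angle drops out. The value $\mu=0$ is allowed.

At fixed $x$ the dipole cross section $\sigma$ does not depend on flavor, $v$ or $Q^2$. We assume only that it is \emph{continuous and non-decreasing in $r$}, not identically zero, and bounded by a multiple of $r^\kappa$ for some $0<\kappa<2$. The last condition ensures convergence. The GBW \cite{GBW} and IIM \cite{IIM} parameterizations belong to this class.

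For a nucleus with thickness $T_A(b)$, normalized to $A$, we use the Glauber--Gribov formula \cite{Armesto}
\[
\sigma_A=g(\sigma)=2\int d^2b\,\big[1-e^{-T_A(b)\sigma/2}\big].
\]
Then $\sigma_A$ belongs to the same class, and
\begin{equation}
d\sigma_A=A\,P(\sigma)\,d\sigma,\qquad P(\sigma)=\frac1A\int d^2b\;T_A(b)\,e^{-T_A(b)\sigma/2}.
\label{P}
\end{equation}
The transparency $P$ is strictly decreasing, with $P(0)=1$.

\paragraph{Reduction to elementary kernels.}
Introduce
\[
S(t)=\frac t\pi\int d^2r\,K_0^2(r\sqrt t)\,\sigma(r)=\int_0^\infty du\,2uK_0^2(u)\,\sigma\Big(\frac u{\sqrt t}\Big),\qquad
U(t)=\int_t^\infty\frac{dt'}{t'}\,S(t').
\]
Since $\int_0^\infty2uK_0^2\,du=1$, the function $S$ is an average of $\sigma$. The identity $[u^2(K_1^2-K_0^2)]'=-2uK_0^2$ gives $\int d^2r\,tK_1^2\,\sigma=\pi(S+U)$. With $C=N_c/\pi^3$, Eq.~(\ref{dip}) becomes
\begin{equation}
\begin{aligned}
F_-&=\frac{CQ^2}4\int_0^1dv\,(1-v)^2\Big[S+U+\frac{\mu^2}tS\Big],\qquad
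F_+=\frac{CQ^2}4\int_0^1dv\,v^2\Big[S+U+\frac{m^2}tS\Big],\\
F_0&=\frac C4\int_0^1dv\Big[\frac{a^2+m^2\mu^2}t\,S+\Sigma\,(S+U)\Big].
\end{aligned}
\label{FSU}
\end{equation}
Writing $\sigma(r)=\int_0^rd\sigma$, one finds
\[
S(t)=\int_t^\infty ds\,\nu(s),\qquad U(t)=\int_t^\infty ds\,\nu(s)\ln\frac st,\qquad
\nu(s)=\int d\sigma(r)\,r^2K_0^2(r\sqrt s)>0 .
\]
Therefore
\begin{equation}
F_X=C\int ds\,\nu(s)H_X(s)=C\int d\sigma(r)\,G_X(r),\qquad G_X(r)=r^2\int_0^\infty ds\,H_X(s)K_0^2(r\sqrt s).
\label{rep}
\end{equation}
The kernels follow from Eq.~(\ref{FSU}) by the substitution $S\to\theta(s-t)$, $U\to\theta(s-t)\ln(s/t)$:
\begin{equation}
\begin{aligned}
H_-&=\frac{Q^2}4\int_{t<s}dv\,(1-v)^2\Big[1+\ln\frac st+\frac{\mu^2}t\Big],\qquad
H_+=\frac{Q^2}4\int_{t<s}dv\,v^2\Big[1+\ln\frac st+\frac{m^2}t\Big],\\
H_0&=\frac14\int_{t<s}dv\Big[\frac{a^2+m^2\mu^2}t+\Sigma\Big(1+\ln\frac st\Big)\Big].
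\end{aligned}
\label{HX}
\end{equation}
They vanish for $s\le\mu^2$, increase for $s>\mu^2$, and grow like $\ln s$ at infinity. We call their sum $H^{cs}$. We call the same sum at $m=\mu$ $H^{ud}$, and set $H_2=H^{cs}+H^{ud}$. By Eq.~(\ref{P}), every nuclear ratio is an average of the transparency,
\begin{equation}
R_X=\frac{\int d\sigma\,G_X\,P(\sigma)}{\int d\sigma\,G_X}.
\label{Rav}
\end{equation}

\paragraph{Comparison of nuclear ratios.}
For two non-negative kernels that are not proportional, write $H_\alpha\prec H_\beta$ if
\[
H_\alpha(s)H_\beta(s')\ge H_\alpha(s')H_\beta(s)\quad\text{for all }s<s' .
\]
In words, $H_\alpha/H_\beta$ is non-increasing. We claim that
\begin{equation}
H_\alpha\prec H_\beta\quad\Longrightarrow\quad R_\alpha<R_\beta .
\label{comp}
\end{equation}
The proof is the classical composition argument of total positivity \cite{Karlin}. The function $q(u)=uK_1(u)/K_0(u)$ obeys $uq'=q^2-u^2>0$, because $K_1>K_0$. Put $k(r,s)=r^2K_0^2(r\sqrt s)$, so that $s\,\partial_s\ln k=-q(r\sqrt s)$. For $r<r'$ the ratio $k(r',s)/k(r,s)$ is then strictly decreasing in $s$. Hence
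\begin{align*}
W(r,r')&\equiv G_\alpha(r')G_\beta(r)-G_\alpha(r)G_\beta(r')\\
&=\iint_{s<s'}ds\,ds'\,\big[H_\alpha(s)H_\beta(s')-H_\alpha(s')H_\beta(s)\big]\big[k(r',s)k(r,s')-k(r',s')k(r,s)\big]
\end{align*}
is positive. By Eq.~(\ref{Rav}), $R_\beta-R_\alpha$ is a positive multiple of
\[
\iint_{r<r'}d\sigma(r)\,d\sigma(r')\,\big[P(\sigma(r))-P(\sigma(r'))\big]\,W(r,r')>0 ,
\]
which proves Eq.~(\ref{comp}).

\paragraph{The end-point region.}
The key algebraic fact is
\begin{equation}
v(1-v)\,t'(v)=(1-2v)\,t+v^2m^2-(1-v)^2\mu^2 ,
\label{alg}
\end{equation}
which is checked by substitution. Together with $dU/dt=-S/t$, it gives
\begin{equation}
(1-v)^2\Big[S+U+\frac{\mu^2}tS\Big]-v^2\Big[S+U+\frac{m^2}tS\Big]=2(1-2v)\,S+\frac d{dv}\big[v(1-v)U\big].
\label{key}
\end{equation}

Let $\delta\ge0$ and $0<\eta\le\frac12$. The function $t$ increases on $[0,\eta]$. Denote by $E_X(\eta)$ the integrals (\ref{HX}) restricted to $0<v<\eta$, with $s=t(\eta)$. We show that
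\begin{equation}
\frac{E_+}{h(\eta)},\ \ \frac{E_-}{h(\eta)},\ \ \frac{E_0}{h(\eta)}\ \ \text{are non-decreasing in }\eta\text{, and tend to}\ \ 0,\ \ \frac12,\ \ \frac\Sigma{2Q^2}\ \ \text{as }\eta\to0 .
\label{end}
\end{equation}

For $X=+$, write
\[
\frac{E_+}{h}=\frac1{4(1-\eta)}\Big[\frac J\eta+\frac{m^2}\eta\int_0^\eta dv\,\frac{v^2}t\Big],\qquad J=\int_0^\eta dv\,v^2\Big(1+\ln\frac st\Big).
\]
The ratio $t(v)/v$ decreases. So $v^2/t$ increases, and so does its running mean. For the same reason $s/t\le\eta/v$, whence
\[
\eta J'-J=\frac{2\eta^3}3+\frac{\eta^4t'(\eta)}{3s}-\int_0^\eta dv\,v^2\ln\frac st\ \ge\ \frac{2\eta^3}3-\frac{\eta^3}9>0 .
\]
Thus $J/\eta$ increases too. Both terms in the bracket vanish as $\eta\to0$.

For $X=-$, integrate Eq.~(\ref{key}) over $(0,\eta)$ with the step function $S$. The boundary terms vanish, and $E_-=E_++h/2$.

For $X=0$, use $\eta\,t'(\eta)=s-\mu^2-Q^2\eta^2$ to obtain
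\begin{equation}
\frac{dE_0}{dh}=\frac1{4Q^2(1-2\eta)}\Big[\frac{a^2-\mu^4}s+\Sigma\,(2-w)\Big],\qquad w=\frac{Q^2\eta^2}s ,
\label{dE0}
\end{equation}
where $a=a(\eta)$. Since $a'\ge s'\ge0$ and $a\le2s$, the ratio $a^2/s$ is non-decreasing. Hence $(a^2-\mu^4)/s$ is non-negative and non-decreasing, and it vanishes as $\eta\to0$. Next, $s\ge h$ gives $w\le\eta/(1-\eta)\le1$ and $w'\le2Q^2\eta/s\le2/(1-\eta)$. So $(1-2\eta)w'\le2\le2(2-w)$, which says that $(2-w)/(1-2\eta)$ is non-decreasing. Therefore $E_0$ is a convex function of $h$ with initial slope $\Sigma/2Q^2$. This completes the proof of Eq.~(\ref{end}).

\paragraph{The light quark contribution.}
Take $\delta=0$ and $\mu^2<s\le\mu^2+Q^2/4$. The region $t<s$ consists of two mirror intervals, so $H^{ud}=2(E_-+E_++E_0)$ and $h(\eta)=s-\mu^2$. By Eq.~(\ref{end}),
\begin{equation}
\frac{H^{ud}(s)}{s-\mu^2}\ \text{ is non-decreasing for }\mu^2<s\le\mu^2+\frac{Q^2}4,\text{ and starts at }1+\frac{2\mu^2}{Q^2}.
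\label{ud1}
\end{equation}
At the upper end $\eta=\frac12$ and $H^{ud}=Q^2/4+4E_++2E_0$. For $\delta=0$ one has $(a^2-\mu^4)/s=4h$, and Eq.~(\ref{dE0}) integrates to
\[
2E_0=\frac{Q^2}6+\mu^2-\mu^2Q^2\int_0^{1/2}dv\,\frac{v^2}t .
\]
Dropping the logarithm in $E_+$ gives $4E_+\ge Q^2/24+\mu^2Q^2\int_0^{1/2}dv\,v^2/t$. The two integrals cancel in the sum, so
\begin{equation}
H^{ud}(s)\ge\mu^2+\frac{11}{24}\,Q^2\qquad\text{for }s\ge\mu^2+\frac{Q^2}4 .
\label{ud2}
\end{equation}

\section{The quantity $\DF$ and the nuclear ratios}

Integrating Eq.~(\ref{key}) over $0<v<1$ removes the total derivative and leaves
\begin{equation}
\DF=CQ^2\int_0^1dv\,(1-2v)\,S\big(t(v)\big).
\label{F3}
\end{equation}
This step is linear in $\sigma$ and does not use monotonicity. It therefore holds at each $r$:
\begin{equation}
\int_0^1dv\,(\rho_--\rho_+)=\frac{2N_c}{\pi^2}\int_0^1dv\,(1-2v)\,tK_0^2(r\sqrt t).
\label{point}
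\end{equation}
Since $\int d^2r\,tK_0^2=\pi$ for every $v$, the integral of Eq.~(\ref{point}) over the transverse plane is zero. So a constant cross section produces no left--right asymmetry, whatever the masses and the virtuality.

\paragraph{The kernel of $\DF$.}
Equation (\ref{rep}) applies to $\DF$ with $H_3=2(H_--H_+)=Q^2\int_{t<s}dv\,(1-2v)$. The smaller root $\eta$ of $t(v)=s$ satisfies
\[
t'(\eta)=\delta+Q^2(1-2\eta)=D,\qquad D=\sqrt{(Q^2+\delta)^2-4Q^2(s-\mu^2)} .
\]
For $\mu^2<s<m^2$ the region $t<s$ is $[0,\eta)$. For $s>m^2$ its complement is either empty or an interval $[\eta,\eta']$ of length $D/Q^2$, with $h(\eta)-h(\eta')=\delta(\eta'-\eta)$. Hence
\begin{equation}
H_3(s)=\begin{cases}h(\eta)=s-\mu^2-\delta\eta,&\mu^2<s\le m^2,\\[2pt] \delta D/Q^2,&m^2<s<s_{\max},\\[2pt] 0,&\text{otherwise}.\end{cases}
\label{H3}
\end{equation}
Here $s_{\max}=\mu^2+(Q^2+\delta)^2/4Q^2$ if $Q^2>\delta$. If $Q^2\le\delta$, then $s_{\max}=m^2$ and the second branch is absent. We need three properties of this continuous function.

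(a) \emph{Shape.} One has $0\le H_3<\delta$ and $H_3\le Q^2/4$. The kernel rises up to $s_1=\min(m^2,t(\frac12))$ and is non-increasing afterwards. On the first branch
\[
\frac{H_3}{s-\mu^2}=\frac{Q^2(1-\eta)}{Q^2(1-\eta)+\delta}.
\]
So $H_3/(s-\mu^2)$ starts at $Q^2/(Q^2+\delta)$ and is non-increasing for all $s>\mu^2$.

(b) \emph{Dependence on $Q^2$.} At fixed $s$, the two branches give
\[
\frac{\partial\ln H_3}{\partial\ln Q^2}=\frac\delta D\qquad\text{and}\qquad\frac{\partial\ln H_3}{\partial\ln Q^2}=\frac{Q^4-\delta^2}{2D^2}-\frac12 .
\]
Both expressions increase with $s$. For $Q^2>\delta$ they agree at $s=m^2$, where $D=Q^2-\delta$. The derivative is thus positive and increasing in $s$ on the whole support. Also $s_{\max}$ is non-decreasing in $Q^2$. It follows that $H_3$ grows with $Q^2$, and that $H_3(\cdot\,;Q_1^2)\prec H_3(\cdot\,;Q_2^2)$ for $Q_1^2<Q_2^2$.

(c) \emph{Concavity of $\ln H_3$ in $\ln s$.} On the first branch $H_3'=1-\delta/D$ decreases, so $H_3'/H_3$ decreases. Therefore
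\[
\frac{sH_3'}{H_3}=1-\frac{\delta\eta}{(1-\eta)D}+\mu^2\frac{H_3'}{H_3}
\]
decreases. At $s=m^2$ the derivative $H_3'$ jumps down to $-2\delta/D$. On the second branch $sH_3'/H_3=-s/[2(s_{\max}-s)]$ decreases as well. Consequently $H_3(cs)\prec H_3(s)$ for every $c>1$.

\paragraph{Positivity and the black disc limit.}
By (a) and (b), $\DF$ is positive and increases with $Q^2$. As $Q^2\to\infty$ the kernel tends to $\min(s,m^2)-\mu^2$, and
\begin{equation}
\DF\to C\int_{\mu^2}^{m^2}dt\,S(t).
\label{Qinf}
\end{equation}
This limit is the difference of the known dipole expressions for the sea quark densities \cite{Dipole,Mueller}. Since $G_3$ is an average of $H_3$, one has $G_3<\delta$. Any target with $\sigma\le\sigma_0$ therefore obeys $\DF<C\delta\,\sigma_0$ at all $x$ and $Q^2$.

As $r\to0$ one has $G_3\to0$, because $H_3$ has bounded support, whereas $G_2\to\infty$. In the black disc limit $\sigma(x,r)$ approaches its upper bound $\sigma_0$ for every $r>0$. The measure $d\sigma$ then concentrates at $r=0$, so $\DF\to0$ while $F_2\to\infty$. This proves (i).

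\paragraph{The bound on $\DF/F_2$.}
For $\mu^2<s\le s_1$ one has $\eta\le\frac12$, $H_X=E_X(\eta)$ and $H_3=h(\eta)$, so Eq.~(\ref{end}) applies. For $s\ge s_1$ the kernel $H_3$ is non-increasing and $H_X$ increases. Thus, at every $Q^2$,
\begin{equation}
H_3\prec H_X\quad(X=-,+,0),\qquad H^{cs}\ge\frac{Q^2+\Sigma}{2Q^2}\,H_3 .
\label{cs}
\end{equation}
For the light quarks we claim that, if $Q^2\ge6\delta/5$,
\begin{equation}
H^{ud}\ge\Big(1+\frac{2\mu^2}{Q^2}\Big)\Big(1+\frac\delta{Q^2}\Big)H_3 .
\label{ud3}
\end{equation}
For $s-\mu^2\le Q^2/4$ this follows from Eq.~(\ref{ud1}) and (a). For larger $s$, the bound $H_3\le Q^2/4$ shows that the right side is at most $\frac{11}{24}(Q^2+2\mu^2)$, and Eq.~(\ref{ud2}) applies.

Adding Eqs.~(\ref{cs}) and (\ref{ud3}) gives $H_3\le B\,H_2$, with strict inequality for $s>s_{\max}$. Inserting this in Eq.~(\ref{rep}) yields the bound (\ref{bound}).

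Both estimates become exact as $s\to\mu^2$, so $H_3/H_2\to B$ there. For $r\to\infty$ the factor $K_0^2(r\sqrt s)$ confines the integral in Eq.~(\ref{rep}) to this threshold, and $G_3/G_2\to B$. A cross section that rises only at large $r$ therefore comes arbitrarily close to the bound. This proves (ii).

The bound applies to nucleons and nuclei alike. Adding a positive valence term to $F_2$ does not spoil it. With $m=1.5$~GeV and $\mu=0.14$~GeV it holds above $2.7$~GeV$^2$, and it gives $\DF/F_2<0.43$ at $Q^2=4$~GeV$^2$.

\paragraph{Ordering of the nuclear ratios.}
Equations (\ref{comp}) and (\ref{cs}) show that $R_3$ is smaller than each of $R_-$, $R_+$ and $R_0$. It is then smaller than their weighted mean $R_2^{cs}$. The ratio $H_-/H_+=1+H_3/(2H_+)$ is non-increasing, so $R_-<R_+$. The asymmetry found in Ref.~\cite{FZ2} thus holds at every virtuality and for every cross section in our class.

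Now let $Q^2\ge4\delta$. The range in Eq.~(\ref{ud1}) then contains $\mu^2<s\le m^2$. On this interval $H^{ud}/(s-\mu^2)$ is non-decreasing and $H_3/(s-\mu^2)$ is non-increasing. Beyond it $H^{ud}$ increases and $H_3$ does not. Hence $H_3\prec H^{ud}$, so $R_3<R_2^{ud}$, and Eq.~(\ref{order}) follows.

Finally, (b) and Eq.~(\ref{comp}) show that $R_3$ is strictly increasing in $Q^2$. Let $S_A$ denote the function $S$ computed from $\sigma_A$. By Eq.~(\ref{Qinf}),
\[
R_3(Q^2)<R_3(\infty)=\frac{\int_{\mu^2}^{m^2}dt\,S_A(t)}{A\int_{\mu^2}^{m^2}dt\,S(t)}<1 .
\]
So the shadowing of $\DF$ does not fade at large $Q^2$. This proves (iii).

\paragraph{Geometric scaling.}
Suppose now that $\sigma=\sigma_0N(rQ_s)$, where $N$ rises from $0$ to $1$ and $Q_s^2\propto x^{-\lambda}$ with $\lambda>0$ \cite{SGK}. Then
\begin{equation}
\DF=C\sigma_0\int dN(\varrho)\,G_3(\varrho/Q_s).
\label{gs}
\end{equation}
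Integrate over $\ln Q_s^2$ at fixed $Q^2$, using $\int dr^2K_0^2(r\sqrt s)=1/s$. The function $N$ drops out:
\begin{equation}
\int_{-\infty}^{\infty}d\ln Q_s^2\;\DF=C\sigma_0\,I(Q^2),\qquad I=\int d\ln r^2\,G_3(r)=\int\frac{ds}s\,H_3(s).
\label{sum}
\end{equation}
From the definition of $H_3$, $I=-Q^2\int_0^1dv\,(1-2v)\ln t$. Integration by parts and Eq.~(\ref{alg}) give
\begin{align*}
I&=Q^2\int_0^1dv\,\frac{v^2m^2-(1-v)^2\mu^2}{t}\\
&=\frac{\delta\Lambda}{Q^2}\ln\frac{Q^2+\Sigma+\Lambda}{2m\mu}-\Big(\Sigma+\frac{\delta^2}{Q^2}\Big)\ln\frac m\mu-\delta ,
\end{align*}
with $\Lambda^2=Q^4+2Q^2\Sigma+\delta^2$. For $\mu=0$ this is $I=m^2[(1+m^2/Q^2)\ln(1+Q^2/m^2)-1]$. The integrand in Eq.~(\ref{sum}) is positive. On the range $x<x_0$ where the dipole picture applies, the sum rule therefore gives
\[
\lambda\int_0^{x_0}\frac{dx}x\,\DF<C\sigma_0\,I(Q^2).
\]

The nuclear cross section $g(\sigma_0N)$ also scales, with $\sigma_0$ replaced by $g(\sigma_0)$. Comparing the two sum rules, we obtain
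\begin{equation}
\int_{-\infty}^\infty d\ln Q_s^2\;\DF^N\,\big(R_3-R_{\min}\big)=0,\qquad R_{\min}=\frac{g(\sigma_0)}{A\sigma_0}.
\label{sumR}
\end{equation}
Since $g(\sigma)/\sigma$ decreases, every structure function with a positive density has a nuclear ratio above $R_{\min}$. In particular $R_2>R_{\min}$ at all $x$ and $Q^2$.

The ratio $R_3$ behaves differently. As a function of $\varrho$, $G_3(\varrho/Q_s)$ is the transform (\ref{rep}) of the kernel $H_3(sQ_s^2)$. By (c) and Eq.~(\ref{comp}), the continuous function $R_3$ is strictly decreasing in $Q_s$. Equation (\ref{sumR}) then forces it to cross $R_{\min}$ exactly once. At all smaller $x$,
\[
R_3<R_{\min}<R_2 .
\]
This holds for any $Q^2$, any scaling function and any nucleus, and it proves (iv).

Two limits of Eq.~(\ref{gs}) show what geometric scaling means for this observable. First let $m/Q_s\to0$ at fixed $\tau=Q^2/Q_s^2$. In units of $Q_s$, the bounded function $H_3/\delta$ tends to $\sqrt{1-4s/Q^2}\,\theta(Q^2-4s)$, which is the length of the set $h(v)>s$. Dominated convergence gives
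\[
\frac{\DF}{C\delta\,\sigma_0}\to\phi(\tau)=1-\frac1{\sigma_0}\int_0^1dv\,S\big(Q^2v(1-v)\big).
\]
The function $\phi$ rises from $0$ to $1$. So it is $\DF$ itself that depends only on $\tau$, whereas for $F_2$ the scaling quantity is $F_2/Q^2$ \cite{GMM}. The limit $\phi\to1$ also shows that the bound $\DF<C\delta\,\sigma_0$ is sharp.

Second, let $Q_s\to\infty$ at fixed $Q^2$, and assume $\int\varrho^2(1+\ln^2\varrho)\,dN<\infty$. Using $K_0(u)\simeq-\ln u$ and $\int ds\,H_3=Q^2\delta/6$, we find
\[
\DF\simeq\frac{C\delta\,\sigma_0}6\,\frac{Q^2}{Q_s^2}\,\ln^2\!\Big(\frac{Q_s}m\Big)\int\varrho^2\,dN(\varrho).
\]
After its initial rise, $\DF$ thus falls like $x^\lambda\ln^2x$.

If instead the interaction radius keeps growing, Eq.~(\ref{rep}) still gives, for differentiable $\sigma$,
\[
\DF\le C\,I(Q^2)\,\sup_r\frac{d\sigma}{d\ln r^2}.
\]
For example, a Gaussian eikonal gives $\sigma=\sigma_1[\gamma_E+\Gamma(0,\xi)+\ln\xi]$ with $\xi=(rQ_s)^{2\gamma}$. This is the functional form behind the scaling curve of Refs.~\cite{ASW,GMM}. Its slope is $\gamma\sigma_1(1-e^{-\xi})$. Hence $\DF$ tends to the finite value $C\gamma\sigma_1I(Q^2)$, although $\sigma$ is unbounded.

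\section{Comments and conclusions}

We have shown that $\DF$ measures how the dipole cross section changes with $r$, and is insensitive to the region where it has saturated. This leads to an optimal bound on $\DF/F_2$, to an ordering of the nuclear ratios, and to a sum rule in $\ln x$. The trends in $R_3$ seen numerically in Refs.~\cite{FZ2,GMM} are replaced by statements valid for all increasing cross sections.

The cancellation on a black disc has a natural interpretation in Gribov's formula \cite{Gribov}. There the cross section is fixed by the spectral function of the current, which is the same for both transverse helicities. Each helicity norm diverges logarithmically, however, and Eq.~(\ref{point}) shows that no finite difference is left at a fixed cutoff in $r$. Enhanced shadowing has also been discussed for the valence part of $xF_3$ \cite{Kulagin}. That is a $C$-odd quantity, different from the one studied here.

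Some lower limit on $Q^2$ is necessary in Eq.~(\ref{bound}) and in $R_3<R_2$. Take $\mu=0$. If $Q^2\to0$ first and then $r\to\infty$, Eqs.~(\ref{dE0}) and (\ref{H3}) give $(\delta/Q^2)\,G_3/G_2\to2$. In the opposite order the limit is $2/3$. For small $Q^2$ the ratio $G_3/G_2$ therefore exceeds $B$ at some $r$ and decreases later. A cross section with one narrow rise at that point violates the bound, and a second rise at much larger $r$ reverses the ordering. We do not claim that the thresholds $6\delta/5$ and $4\delta$ are the smallest possible.

Equal light masses are needed only in the comparisons with the total $F_2$. Suppose that $m_u=m_d\le\mu$ and neglect Cabibbo mixing. Equations (\ref{ud1}) and (\ref{ud2}) still give $H^{ud}\ge(1+\delta/Q^2)H_3$ for $Q^2\ge6\delta/5$. Hence $\DF/F_2<2Q^2/(3Q^2+3m^2-\mu^2)$. We do not assert $R_3<R_2$ in that case.

All the results refer to the leading order formula (\ref{dip}) at infinite coherence length. They do not cover NLO impact factors or a flavor-dependent rescaling of $x$. The decrease of $\DF$ at small $x$ was derived for $Q_s\gg m,Q$, far beyond fixed-target energies. We have made no comparison with data. The bound (\ref{bound}) is the most direct test, because it needs only two structure functions on one target. A measured violation at small $x$ could not be repaired by refitting an increasing dipole cross section.

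\end{document}
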